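# A short proof of the Gamarnik–Nowicki–Swirszcz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik, Nowicki and Swirszcz found the limiting weight of the maximum weight independent set and matching in sparse random graphs, provided the square of a distributional operator $T$ has a unique fixed point. We derive their theorem from one observation: $T$ exchanges the laws of the lim sup and the lim inf of $\operatorname{opt}(G)-\operatorname{opt}(G-v)$ as $(G,v)$ approaches a Galton–Watson tree. The proof uses no boundary conditions, no induction on depth and no convergence of iterates of $T$. We also show that for matchings the uniqueness hypothesis always holds.

## 1. Introduction

### The theorem

Let $G_n$ be one of the following random graphs, with associated variables $D$ and $N$.

- The Erdős–Rényi graph $G(n,c/n)$, with $c>0$. Then $D$ and $N$ are Poisson with mean $c$.
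- The uniform $r$-regular graph, with $r\ge1$ and $rn$ even. Then $D=r$ and $N=r-1$.

Let $W\ge0$ be a random variable without atoms. Put independent copies of $W$ on the vertices (for independent sets) or on the edges (for matchings). Write $\operatorname{opt}(G)$ for the maximum weight of an independent set or of a matching, respectively.

Define
$$
\Phi(w;b_1,\dots,b_m)=
\begin{cases}
\max(0,\;w-b_1-\dots-b_m)&\text{for independent sets},\\
\max(0,\;w_1-b_1,\dots,w_m-b_m)&\text{for matchings}.
\end{cases}\tag{1}
$$
Here $w$ is a single weight in the first case and a vector of $m$ weights in the second.

For a probability law $F$ on $[0,\infty)$, let $TF$ be the law of $\Phi(\mathbf W;B_1,\dots,B_N)$. Here the entries of $\mathbf W$ are copies of $W$, the $B_i$ have law $F$, and all variables are independent. We identify laws with their distribution functions.

**Theorem 1** ([GNS, Theorem 2]). *Suppose $T^2$ has a unique fixed point $F^*$. Then $\operatorname{opt}(G_n)/n$ converges in probability to*
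$$
\mathbb E\Big[W\,\mathbf 1\Big\{W>\sum_{i\le D}B_i\Big\}\Big]\tag{2}
$$
*for independent sets, and to*
$$
\frac12\,\mathbb E\Big[\sum_{i\le D}W_i\,\mathbf 1\Big\{W_i-B_i=\max_{j\le D}(W_j-B_j)>0\Big\}\Big]\tag{3}
$$
*for matchings. Here $W_i\sim W$, $B_i\sim F^*$, and all variables are independent.*

No moment condition is assumed. If $\mathbb EW=\infty$, the limit is $+\infty$. Numbered references to [GNS] are to the arXiv text of 2003.

### Earlier work

The proofs I know start from the recursion for the *bonus* $\operatorname{opt}(G)-\operatorname{opt}(G-v)$, used for trees by Aldous and Steele [AS]. The proof in [GNS] then has three stages.

1. It shows that $T$ is weakly continuous and reverses stochastic order, and that the even and odd iterates of extreme laws converge (Lemma 6 and Proposition 1).
2. It shows, by induction on depth, that these iterates bracket the bonus under every boundary condition (Theorem 9).
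3. It passes from trees to $G_n$ by conditioning on the optimum outside a ball.

The shortest later treatment I know removes the third stage by writing the recursion on arbitrary graphs. See Cao [C, §3.1] for matchings. For independent sets see Gamarnik, Goldberg and Weber [GGW, §7], whose recursion is akin to that of Weitz [We]. To reach Theorem 1 this way, one still constructs even and odd truncations, proves by induction that they bracket the bonus, and proves that they converge. Kang and Liu [KL] also follow [GNS] in working with extremal messages.

For matchings, the uniqueness hypothesis was known in these cases:

- exponential weights [GNS];
- Poisson degrees, with either $c<e$ or uniform weights [GNS2];
- atomless weights whose support is locally convex below its maximum [KL].

Enriquez, Liu, Ménard and Perchet [ELMP] obtained the matching limit for all integrable atomless weights by a longer argument that bypasses the hypothesis.

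### What is new

The main contribution is the proof of Theorem 1 in Section 3. One short lemma, Lemma 2, replaces all three stages above. We take the lim sup and the lim inf of the bonus over *all* finite graphs approaching a tree. These exist and bracket the limiting values by definition, so there is no bracketing or convergence statement left to prove. A single application of the recursion shows that their laws are fixed by $T^2$.

The remaining ingredients are standard: the recursion, local convergence of $G_n$, and a second moment calculation. No result about independent sets, matchings or $T$ is quoted. The idea of proving convergence through upper and lower limits and a uniqueness principle is borrowed from viscosity solutions [BS].

Section 4 is not needed for Theorem 1. It proves that the hypothesis holds for matchings with every atomless weight law, removing the support condition of [KL] in this setting. It also derives the thresholds and constants for exponential weights.

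## 2. Local convergence

A rooted weighted graph $(G,v)$ is assumed locally finite. It is identified with the component of $v$, up to isomorphism. Its *$k$-ball* is the subgraph induced by the vertices within distance $k$ of $v$.

We write $(H_n,v_n)\to(G,v)$ if, for every $k$ and $\varepsilon>0$ and all large $n$, some root-preserving isomorphism between the $k$-balls changes each weight by at most $\varepsilon$. This is the usual local topology. It is separable and metrizable. Finite graphs are dense, since every graph is the limit of its balls.

Let $\Gamma$ be the Galton–Watson tree with offspring variable $N$. Let $\Lambda$ consist of a root joined to the roots of $D$ independent copies of $\Gamma$. Both trees carry independent weights distributed as $W$.

We use the following textbook fact [H, Chapter 2]. For each $k$ and each finite unweighted rooted graph $R$, the fraction of vertices of $G_n$ whose $k$-ball has shape $R$ converges in probability to the probability that the $k$-ball of $\Lambda$ has shape $R$.

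Let $v_n,v_n'$ be independent uniform vertices. Multiplying two such fractions and taking expectations shows that the shapes of their $k$-balls are asymptotically independent. The balls are disjoint with probability tending to one, because the size of the $2k$-ball of $v_n$ is tight. Disjoint balls carry independent weights. Hence
$$
\big((G_n,v_n),(G_n,v_n')\big)\longrightarrow(\Lambda,\Lambda')\quad\text{in law},\tag{4}
$$
where $\Lambda'$ is an independent copy of $\Lambda$.

## 3. Proof of Theorem 1

### Step 1. The choice at one vertex

For a finite weighted graph $G$, put
$$
B(G,v)=\operatorname{opt}(G)-\operatorname{opt}(G-v).
$$
This depends only on the component of $v$.

Let $u_1,\dots,u_m$ be the neighbours of $v$, in any order. Let $w$ be the weight of $v$, or the vector of weights of the edges $vu_i$. Put
$$
b_i=B(G^i,u_i),\qquad
G^i=\begin{cases}G-\{v,u_1,\dots,u_{i-1}\}&\text{for independent sets},\\ G-v&\text{for matchings}.\end{cases}
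$$

The best solution avoiding $v$ has weight $\operatorname{opt}(G-v)$. By telescoping, the best independent set containing $v$ has weight
$$
w+\operatorname{opt}(G-\{v,u_1,\dots,u_m\})=\operatorname{opt}(G-v)+w-\textstyle\sum_i b_i .
$$
The best matching containing $vu_i$ has weight $\operatorname{opt}(G-v)+w_i-b_i$. So the entries of the maximum in (1) are the gains from the possible choices at $v$, and
$$
B(G,v)=\Phi(w;b_1,\dots,b_m).\tag{5}
$$

Now let $\tau$ be a rooted tree with weight or weights $w$ at the root, and with branches $\tau_1,\dots,\tau_m$ rooted at the children of the root. Suppose finite graphs $(H_n,v_n)$ converge to $\tau$. Then $v_n$ eventually has $m$ neighbours $u_{n,i}$, and they can be numbered so that
$$
\text{the weights at }v_n\text{ tend to }w,\qquad (H_n^i,u_{n,i})\to\tau_i\quad(1\le i\le m).\tag{6}
$$
Indeed, once the $k$-ball of $v_n$ is a tree, its $i$th branch is exactly the $(k-1)$-ball of $u_{n,i}$ in $H_n^i$.

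### Step 2. The recursion exchanges lim sup and lim inf

For any rooted weighted graph $\tau$, define
$$
B^+(\tau)=\limsup_{(G,v)\to\tau}B(G,v),\qquad B^-(\tau)=\liminf_{(G,v)\to\tau}B(G,v).
$$
Here $G$ ranges over finite graphs, including $\tau$ itself if it is finite. Both functions are finite, because a bonus lies between $0$ and the largest weight at the root. Like all upper and lower limits they are semicontinuous, and hence measurable.

**Lemma 2.** *For every tree $\tau$ as in Step 1,*
$$
B^{\pm}(\tau)=\Phi\big(w;B^{\mp}(\tau_1),\dots,B^{\mp}(\tau_m)\big).
$$

*Proof.* The function $\Phi$ is continuous, and nonincreasing in each $b_i$. So (5) and (6) give
$$
B^+(\tau)\le\Phi\big(w;B^-(\tau_1),\dots,B^-(\tau_m)\big).
$$
For each $i$, choose finite graphs tending to $\tau_i$ whose bonuses tend to $B^-(\tau_i)$. Join the roots of disjoint copies to a new root, using the weights $w$. The resulting graphs tend to $\tau$, and by (5) their bonuses tend to the right-hand side. This proves equality. The other identity follows in the same way, with signs and inequality reversed. ∎

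### Step 3. The optimal choice converges

Let $F^\pm$ be the law of $B^\pm(\Gamma)$. The branches of $\Gamma$ are independent copies of $\Gamma$, so Lemma 2 gives
$$
F^+=TF^-,\qquad F^-=TF^+.\tag{7}
$$
Both laws are therefore fixed by $T^2$, and both equal $F^*$. Two ordered random variables with the same law are almost surely equal. Hence
$$
B^+(\Gamma)=B^-(\Gamma)\quad\text{almost surely}.\tag{8}
$$

Apply (8) to the branches of $\Lambda$, and call the common values $B_1,\dots,B_D$. Given $D$, they are independent with law $F^*$, and independent of the weights $\mathbf W$ at the root. Since $W$ has no atoms, the maximum defining $\Phi(\mathbf W;B_1,\dots,B_D)$ is almost surely attained by exactly one entry. Let $Z$ be the weight appearing in that entry, with $Z=0$ for the entry $0$. Then (2) equals $\mathbb EZ$ for independent sets, and (3) equals $\frac12\mathbb EZ$ for matchings.

For a finite graph with a unique optimal solution, let $Y(G,v)$ be the weight that solution uses at $v$. This is the weight of $v$, or of the matching edge at $v$, and it is $0$ if $v$ is unused. Almost surely, for every sequence of such graphs,
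$$
(H_n,v_n)\to\Lambda\quad\Longrightarrow\quad Y(H_n,v_n)\to Z.\tag{9}
$$
Indeed, by (6) and (8), the gain from each choice at $v_n$ tends to the corresponding entry of $\Phi(\mathbf W;B_1,\dots,B_D)$. So the optimum eventually makes the choice given by the unique largest entry.

### Step 4. Averaging

Distinct solutions in $G_n$ almost surely have distinct weights, so the optimum is unique. The average
$$
S_n=\frac1n\sum_vY(G_n,v)
$$
equals $\operatorname{opt}(G_n)/n$ for independent sets and twice that for matchings. It remains to show that $S_n\to\mathbb EZ$ in probability.

By Skorokhod's representation theorem, we may realize (4) as almost sure convergence. Then (9) shows that $(Y(G_n,v_n),Y(G_n,v'_n))$ converges in law to two independent copies of $Z$. For fixed $K>0$, put
$$
A_n=\frac1n\sum_v\min(Y(G_n,v),K),\qquad a_K=\mathbb E\min(Z,K).
$$
It follows that $\mathbb EA_n\to a_K$ and $\mathbb EA_n^2\to a_K^2$. So $A_n\to a_K$ in $L^2$. Also $A_n\le S_n$, and $a_K\uparrow\mathbb EZ$ as $K\to\infty$.

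*Suppose $\mathbb EW<\infty$.* The graph has $n$ vertices and, in expectation, at most $n\,\mathbb ED/2$ edges. Therefore
$$
\mathbb E(S_n-A_n)\le\max(1,\mathbb ED)\;\mathbb E(W-K)_+ .
$$
The bound is independent of $n$ and tends to $0$ as $K\to\infty$. So $\mathbb EZ<\infty$ and $S_n\to\mathbb EZ$ in $L^1$.

*Suppose $\mathbb EW=\infty$.* We have $Z\ge(W-\sum_{i\le D}B_i)_+$ for independent sets, and $Z\ge\mathbf 1\{D\ge1\}(W_1-B_1)_+$ for matchings. The subtracted variable is finite and independent of the weight, so $\mathbb EZ=\infty$. Since $S_n\ge A_n$ for every $K$, we get $S_n\to\infty$ in probability.

This proves Theorem 1. ∎

**Remark.** The optimal choice in (9) is eventually constant. The same second moment argument therefore shows that the fraction of vertices used tends to $\mathbb P(Z>0)$, which is [GNS, Corollary 2]. The graphs entered only through (4) and their bounded mean degree. So the proof also covers cycles and regular graphs of growing girth.

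## 4. When the hypothesis holds

The laws $F^\pm$ and the equations (7) make sense without any uniqueness assumption.

**Lemma 3.** *$T^2$ has a unique fixed point if and only if $F^+=F^-$.*

*Proof.* One direction is in Step 3. Conversely, suppose $F^+=F^-$, so that (8) holds, and let $T^2F=F$.

Cut $\Gamma$ at depth $2k$, and give the vertices at that depth independent bonuses with law $F$. For independent sets, do this by replacing their weights. For matchings, attach a pendant edge of the required weight.

By (5), the root bonus has law $T^{2k}F=F$. These finite trees tend to $\Gamma$, so by (8) their root bonuses tend almost surely to $B^+(\Gamma)$. Hence $F=F^+$. ∎

### Matchings

**Theorem 4.** *For matchings, $T^2$ has a unique fixed point for every atomless $W\ge0$ and every law of $N$ on the nonnegative integers. In particular, the limit (3) holds for every atomless weight law, every $c>0$ and every $r\ge1$.*

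The proof starts with a symmetry identity of a kind familiar from mean-field matching [Wä, S]. An invariant of the extremal messages is also the basis of [KL], and I claim no novelty for this step. The reflection argument that follows is what handles arbitrary supports.

*Proof.* If $N=0$ almost surely, there is nothing to prove. Otherwise $\varphi(x)=\mathbb Ex^N$ is continuous and strictly increasing on $[0,1]$, and positive on $(0,1]$.

Take independent $X^+\sim F^+$, $X^-\sim F^-$ and $W$. Since $W$ has no atoms, the functions
$$
h^\pm(t)=\mathbb P(W-X^\pm\le t)=1-\mathbb EF^\pm(W-t)
$$
are continuous. Equation (7) reads
$$
F^\mp(t)=\varphi(h^\pm(t))\qquad(t\ge0).\tag{10}
$$

*Symmetry.* For either choice of sign,
$$
\mathbb P(X^++X^-\le W)=\int_0^\infty F^\mp(t)\,dh^\pm(t)=\int_{h^\pm(0)}^1\varphi(x)\,dx .
$$
Thus $h^+(0)=h^-(0)$, and so $F^+(0)=F^-(0)$. The nonnegative function $\Delta=F^--F^+$ is therefore continuous on $\mathbb R$, and $U=\{\Delta>0\}$ is an open subset of $(0,\infty)$. By Lemma 3, it suffices to show that $U$ is empty.

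*Reflection.* Let $\Sigma$ be the support of $W$. We have $h^+(t)-h^-(t)=\mathbb E\Delta(W-t)$. So (10) gives, for $t\ge0$,
$$
t\in U\iff w-t\in U\ \text{ for some }w\in\Sigma.\tag{11}
$$

Suppose $t\in U$. By (11), $\Sigma$ contains a point greater than $t$. Since $W$ has no atoms, $\Sigma$ has no isolated points. We can thus choose $w_1,w_2\in\Sigma$ with $t<w_1<w_2$, and with $\delta=w_2-w_1$ so small that $(t-\delta,t]\subset U$.

For $\delta\le s\le t$, two uses of (11) from right to left give
$$
s\in U\ \Longrightarrow\ w_2-s\in U\ \Longrightarrow\ w_1-(w_2-s)=s-\delta\in U.
$$
The interval $(t-\delta,t]$ contains a multiple of $\delta$. Descending from it gives $0\in U$, a contradiction. ∎

### Exponential weights

The thresholds below, and the independent set formulas, are due to [GNS, Theorem 3].

**Corollary 5.** *Let $W$ be exponential with mean $1$, and let $\varphi(x)=\mathbb Ex^N$.*

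*(a) For independent sets, $T^2$ has a unique fixed point exactly when $r\le4$, respectively $c\le2e$. The limit is then*
$$
p+\frac{(r-2)p^2}{4},\qquad\text{respectively}\qquad p+\frac{cp^2}{4},
$$
*where $p\in[0,1]$ is the unique solution of $p=\varphi(1-p/2)$.*

*(b) For matchings, the limit is*
$$
\mathbb ED\,\Big(q\int_0^\infty te^{-t}\varphi(1-qe^{-t})\,dt-\frac{q^2}{2}\Big),
$$
*where $q\in[0,1]$ is the unique solution of $q=\int_0^1\varphi(1-qx)\,dx$.*

*Proof.* (a) If $B\sim F$, then $1-TF(t)=e^{-t}\varphi(\mathbb Ee^{-B})$ for $t\ge0$. So every law in the image of $T$ has tail $xe^{-t}$ for some $x\in[0,1]$. On this parameter, $T$ acts as the nonincreasing function
$$
f(x)=\varphi(1-x/2).
$$
We must count the fixed points of $f\circ f$. Put $y=f(x)$.

- If $r\le3$, then $|f'|<1$ on $(0,1]$.
- If $r=4$, then $(f\circ f)'(x)=\frac94\big(y(1-y/2)^3\big)^{2/3}\le\frac94\big(\frac{27}{128}\big)^{2/3}<1$.
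- In the Poisson case, $(f\circ f)'(x)=(c/2)^2ye^{-cy/2}\le c/(2e)$, with equality for at most one $x$.

So $f(f(x))-x$ is strictly decreasing when $r\le4$ or $c\le2e$, and $p$ is its only zero.

Conversely, suppose $|f'(p)|>1$. Then $f(f(x))<x$ just to the left of $p$, while $f(f(0))>0$. So there is a second fixed point. This applies in all the remaining cases.

- If $c>2e$, then $f(2/c)=1/e>2/c$. Hence $p>2/c$, and $|f'(p)|=cp/2>1$.
- If $r\ge5$, then $f(2/r)=(1-1/r)^{r-1}>2/r$. For $r=5$ this reads $0.4096>0.4$, and for $r\ge6$ the left side exceeds $1/e>1/3$. Hence $p>2/r$, and $|f'(p)|=(r-1)p/(2-p)>1$.

To evaluate (2), put $V=\sum_{i\le D}B_i$ and $\psi(x)=\mathbb Ex^D$. We have $\mathbb Ee^{-B_1}=1-p/2$ and $\mathbb E[B_1e^{-B_1}]=p/4$. So (2) equals
$$
\mathbb E\big[(1+V)e^{-V}\big]=\psi(1-p/2)+\frac p4\,\psi'(1-p/2).
$$
This gives the stated values.

(b) By Theorem 4 and (7), $TF^*=F^*$. Thus $F^*(t)=\varphi(1-qe^{-t})$ for $t\ge0$, where
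$$
q=\mathbb Ee^{-B_1}=\int_0^\infty e^{-t}F^*(t)\,dt=\int_0^1\varphi(1-qx)\,dx.
$$
The last expression is nonincreasing in $q$, so the solution is unique.

In both graph models, $m\,\mathbb P(D=m)=\mathbb ED\;\mathbb P(N=m-1)$. Together with $TF^*=F^*$, this turns (3) into
$$
\frac{\mathbb ED}{2}\,\mathbb E\big[W\mathbf 1\{W>B_1+B_2\}\big]
=\frac{\mathbb ED}{2}\,\mathbb E\big[(1+B_1+B_2)e^{-B_1-B_2}\big]
=\frac{\mathbb ED}{2}\,(2qJ-q^2),
$$
where $J=\mathbb E[(1+B_1)e^{-B_1}]=\int_0^\infty te^{-t}F^*(t)\,dt$. ∎

For independent sets and $r=2,3,4$, the limits are $2/3$, $0.6077\ldots$ and $0.5631\ldots$. For $c=2e$ the limit is $3/(2e)$.

For matchings and $r=2$, part (b) gives $2/3$. This is as it must be, since the two problems coincide on a cycle. The explicit matching formula printed in the 2003 text of [GNS] gives $64/81$ there, and part (b) corrects it.
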